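\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\se}{{\mathsf e}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}
\begin{center}
{\Large The Hirota equation over finite fields and rings.

Periodic Cauchy problem, spectral curves and Gale--Robinson sequences}
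\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the Cauchy problem for the Hirota equation over finite fields and finite local rings, for arbitrary invertible doubly periodic initial data. No genericity is assumed: the solution may pass through zeros, and the spectral curve may be singular, reducible or non-reduced. Every solution is either purely periodic in time or identically zero at all sufficiently distant times. The Newton polygons of the irreducible factors of the spectral polynomial decide which case occurs, and in the first case a period is obtained from the Picard group of the curve. The same alternative is proved for the Miwa equation. As an application we settle the question of periodicity for Gale--Robinson sequences of every order, modulo integers prime to their data.

\bigskip
\noindent PACS numbers: 02.30.Ik, 02.10.De
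\end{abstract}

\section{Introduction}
A lattice equation over a finite field becomes a cellular automaton as soon as one decides what to do when it asks for a division by zero. If the equation is integrable, one hopes to read the long-time behaviour of the automaton directly from the initial data. The aim of this paper is to do so for the Hirota equation \cite{Hirota} with doubly periodic data.

Let $e_i$ be the standard basis vectors and $|n|$ the sum of the coordinates of $n$. We write the equation on the lattice $A_3=\{n\in\ZZ^4:|n|=0\}$ as
\begin{equation}\label{eq:H}
\tau_{12}\,\tau_{34}=\alpha\,\tau_{13}\,\tau_{24}+\beta\,\tau_{14}\,\tau_{23},
\end{equation}
where $\tau_{ij}=\tau(m+e_i+e_j)$, $|m|=-2$, and $\alpha,\beta$ are invertible constants. Up to a change of coordinates, the other usual forms of the equation are special cases of this one.

Doliwa, Bia{\l}ecki and Klimczewski \cite{DBK} constructed solutions over a finite field from a nonsingular, absolutely irreducible curve with points in general position, and showed that the multisoliton ones are periodic. Bia{\l}ecki and Doliwa \cite{BD} related the zeros and periods of such solutions to the Jacobian. These works go from a curve to a solution, and do not tell what happens to given initial data. Weinreich \cite{Weinreich} treated that direction in odd characteristic for a related system, the pentagram map, but only generically. This is a real restriction, because an orbit over a finite field cannot be expected to avoid the degenerate locus. A $p$-adic treatment of the singularities is discussed in \cite{Kanki}.

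Over the complex numbers the spectral theory of the doubly periodic problem is part of the theory of dimer models \cite{KO,GK}, and for generic data it leads to theta functions \cite{Fock}. We take from this theory the cokernel of the linear problem and the toric compactification of its support. Cohomology of toric line bundles is used in this setting in \cite{GGK} and in the recent preprint \cite{TauDimer} on $\tau$-functions of dimer models. We claim no priority for determinantal formulas in characteristic zero.

The travelling wave reductions of \eqref{eq:H} (see \cite{HKW}) and of the Miwa equation \cite{Miwa} are the Gale--Robinson recurrences \cite{Gale}. Robinson \cite{Robinson} proved that the Somos-4 and Somos-5 sequences are periodic modulo every integer. Ustinov \cite{Ustinov} proved periodicity for sequences of finite rank, deduced it for Somos-6, and conjectured that Gale--Robinson sequences have finite rank. Beluhov \cite{Beluhov} obtained a finite rank property for order seven and left higher orders as conjectures.

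Our main result, Theorem~\ref{th:main}, applies to all invertible doubly periodic data. The solution is either purely periodic, with a period given by the Picard group of the spectral curve, or it dies out in both directions of time. One factorization over the residue field distinguishes the two cases. Theorem~\ref{th:Miwa} is the same statement for the Miwa equation, and Corollary~\ref{cor:GR} covers Gale--Robinson sequences of all orders without using the finite rank conjecture. To our knowledge these results are new. The second case is invisible on irreducible curves, and it resembles the finite-time singularities studied in \cite{Glick}.

The paper is organized as follows. In Section~\ref{sec:tau} we define a $\tau$-function which needs no general position. In Section~\ref{sec:curve} we relate its periods and zeros to the spectral curve. Sections~\ref{sec:Hirota} and~\ref{sec:Miwa} deal with the Hirota and Miwa equations, and Section~\ref{sec:GR} contains the application to sequences and two examples.

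\section{The $\tau$-function of a filtered module}\label{sec:tau}
This Section is an algebraic version of the description of $\tau$-functions by Pl\"ucker coordinates \cite{SW}. Rings are commutative, and inequalities between vectors are understood coordinatewise.

\begin{Def}
A \emph{framed module} over a ring $R$ is an $R$-module $V$ with\\
1. increasing filtrations $(V_i^r)_{r\in\ZZ}$, $i=1,\dots,k$, each having union $V$,\\
2. surjections $\varphi_i^r:V_i^r\to R$ with kernels $V_i^{r-1}$,\\
3. a vector $v\in\ZZ^k$ for which the map $V\to\bigoplus_i V/V_i^{v_i}$ is bijective.
\end{Def}

For $n\in\ZZ^k$ put
\[
L(n)=\bigcap_i V_i^{n_i},\qquad \iota(n)=|n|-|v|,\qquad s_i(n)=(-1)^{n_1+\dots+n_i}.
\]
If $M\ge v$, then $L(M)\cong\bigoplus_iV_i^{M_i}/V_i^{v_i}$ is free of rank $\iota(M)$. Since $V/V_i^r$ is free, $\varphi_i^r$ extends to a functional $\xi_i^r$ on $V$. For $n\le M$ the ordered list
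\[
\Xi(n)=(\xi_1^{M_1},\dots,\xi_1^{n_1+1},\;\dots,\;\xi_k^{M_k},\dots,\xi_k^{n_k+1})
\]
consists of $\iota(M)-\iota(n)$ functionals, whose common kernel in $L(M)$ is $L(n)$.

\begin{Def}
For $\iota(n)=0$ choose $M\ge n,v$ with even coordinates. The $\tau$-function $\sigma(n)$ of $V$ is the determinant of $\Xi(n)$ in a basis of $L(M)$ normalized by $\det\Xi(v)=1$.
\end{Def}

\begin{Prop}\label{prop:sigma}
(a) The function $\sigma$ does not depend on the choices made, and it commutes with change of the ring. An $M$ of another parity gives $\sigma$ multiplied by a fixed sign and a sign character of $n$.\\
(b) If $k=4$ and $\iota(m)=-2$, then
\begin{equation}\label{eq:Pl}
\sigma_{12}\sigma_{34}-\sigma_{13}\sigma_{24}+\sigma_{14}\sigma_{23}=0 .
\end{equation}
(c) For $\iota(n)=1$ define $\Psi(n)\in L(M)$ by $\omega(\Psi(n))=\det(\omega,\Xi(n))$ for all functionals $\omega$. Then $\Psi(n)\in L(n)$ and
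\begin{equation}\label{eq:Cramer}
\varphi_i^{n_i}(\Psi(n))=s_i(n)\,\sigma(n-e_i).
\end{equation}
Over a field, $\Psi(n)$ is a multiple of any non-zero element of $L(n)$.\\
(d) Let $R$ be local with maximal ideal $\mm$, let $\iota(n)=0$, and let $d$ be the dimension of the space $L(n)$ of the framed module $V/\mm V$. Then $\sigma(n)\in\mm^d$, and $\sigma(n)$ is a unit if $d=0$.
\end{Prop}
\begin{proof}
Two extensions of $\varphi_i^r$ differ on $V_i^{M_i}$ by a combination of $\xi_i^{r+1},\dots,\xi_i^{M_i}$, so they give the same determinant. When $M_j$ is raised by one, the new functional has kernel $L(M)$ and is preceded in the list by $\sum_{i<j}(M_i-n_i)$ others. Expansion along it shows that the normalized determinant is multiplied by $(-1)^{\sum_{i<j}(n_i-v_i)}$. The description of $L(M)$ above is stable under change of the ring. This proves (a).

The list $\Xi(m+e_i+e_j)$ arises from $\Xi(m)$ by deleting $\xi_i^{m_i+1}$ and $\xi_j^{m_j+1}$, so (b) is the three-term Pl\"ucker relation.

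In (c), the vector $\Psi(n)$ is annihilated by $\Xi(n)$. Moving $\omega=\xi_i^{n_i}$ to its place in $\Xi(n-e_i)$ gives the sign $s_i(n)$. If $\Psi(n)\ne0$ over a field, then $\Xi(n)$ has full rank and $L(n)$ is a line.

Finally, the matrix in (d) has corank $d$ modulo $\mm$.
\end{proof}

\begin{Rem}
The data of \cite{DBK} fit this scheme with $k=4$. One takes for $V$ the functions which obey the conditions imposed there away from the four marked points, and filters them by the order of the pole at each of these points. Non-degeneracy is then needed at one site $v$ only, and $\sigma$ is defined at all sites, including its zeros.
\end{Rem}

\section{Periodic linear problems and their spectral curves}\label{sec:curve}
Fix a cyclic order of the indices $1,\dots,k$, not necessarily the natural one. Let $\Lambda\subset\{\lambda\in\ZZ^k:|\lambda|=0\}$ be a lattice of rank two. We assume that the forms $\lambda\mapsto\lambda_i$ on $\Lambda$, taken in this cyclic order, span the successive rays of a complete fan. Let $N_i>0$ generate the image of the $i$-th form, and let $N_*$ be the least common multiple of the $N_i$. We write $z^\lambda$ for the monomials of the group ring $R[\Lambda]$.

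\begin{Def}
A \emph{periodic linear problem} is an $R[\Lambda]$-linear map $K:F'\to F$ with the following properties:\\
1. $F$ and $F'$ have $R$-bases, called \emph{generators} and \emph{relations}, which $\Lambda$ permutes freely with the same finite number of orbits,\\
2. each basis element $u$ has a degree in $\ZZ^k$, and $\deg(z^\lambda u)=\deg u+\lambda$,\\
3. $K(u')$ involves only generators $u$ with $\deg u\le\deg u'$.
\end{Def}

Let $F_i^r$ be spanned by the generators with $\deg_i\le r$, and similarly for $F'$. Let $V_i^r$ be the image of $F_i^r$ in $V=\coker K$. Denote by $K_i^r$ the block of $K$ between the basis elements with $\deg_i=r$, and by $K_{ij}^{rs}$ the block with $\deg_i=r$, $\deg_j=s$.

\begin{Def}
The problem is \emph{admissible} if\\
(A) the blocks $K_{ij}^{rs}$ are invertible whenever $i$ and $j$ are adjacent,\\
(B) there are isomorphisms $\varphi_i^r:\coker K_i^r\to R$ such that $\varphi_i^{r+\lambda_i}z^\lambda=\zeta_i(\lambda)\varphi_i^r$, with units $\zeta_i(\lambda)$ independent of $r$,\\
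(C) the map $V\to\bigoplus_iV/V_i^{v_i}$ is bijective for some $v$.
\end{Def}
These conditions are preserved by change of the ring. The next Lemma shows that they make $V$ a framed module, and it gives a test for (C).

\begin{Lem}\label{lem:test}
Assume (A). Then the maps $K_i^r$ are injective and $V_i^r/V_i^{r-1}=\coker K_i^r$.

Fix $n\in\ZZ^k$ and put $I(u)=\{i:\deg_iu>n_i\}$. Suppose that $I(u)$ is a non-empty proper arc of the cycle for all generators and relations, apart from the following possible exceptions:\\
1. one generator $u_0$ with $I(u_0)=\emptyset$,\\
2. generators and relations for which $I(u)$ is one fixed pair of non-adjacent indices, the block of $K$ between them being invertible.\\
Then $V\to\bigoplus_iV/V_i^{n_i}$ is onto. Its kernel is freely generated by $u_0$, or is zero if there is no $u_0$.
\end{Lem}
\begin{proof}
The leading part of $K_i^r$ with respect to an adjacent degree $\deg_j$ is one of the blocks $K_{ij}^{rs}$, so $K_i^r$ is injective. Therefore $K$ is injective, $K^{-1}(F_i^r)=F_i^{\prime r}$, and the formula for $V_i^r/V_i^{r-1}$ follows.

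Consider the complex
\[
F\longrightarrow\bigoplus_iF/F_i^{n_i}\longrightarrow\bigoplus_{i,j\text{ adjacent}}F/(F_i^{n_i}+F_j^{n_j}),
\]
whose second map takes differences along the cycle, and the same complex for $F'$. The map $K$ between the two complexes is injective. On the last terms it is bijective, by (A) and induction on $\deg_i+\deg_j$. Hence the quotient complex is $V\to\bigoplus_iV/V_i^{n_i}\to0$.

Each of the two complexes is a direct sum over basis elements. The summand of $u$ is the augmented cochain complex of the subgraph of the cycle induced on $I(u)$. It is exact for a non-empty proper arc. It has one copy of $R$ in $H^0$ for the empty set, and one copy in $H^1$ for a non-adjacent pair. The map induced by $K$ on $H^1$ is the block in exception 2. The long exact cohomology sequence now gives the claim.
\end{proof}

From now on the problem is admissible. Its \emph{spectral polynomial} is $P=\det K\in R[\Lambda]$. It is defined up to a signed monomial, and it annihilates $V$.

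\begin{Lem}\label{lem:polygon}
The Newton polygon $\Delta$ of $P$ has $k$ sides. The $i$-th side has outer normal $\lambda\mapsto\lambda_i$ and lattice length $N_i$. The coefficients at the vertices are units.
\end{Lem}
\begin{proof}
Choose representatives of the orbits, and let $\rho$ be the sum of the degrees of the chosen relations minus that of the chosen generators. Every monomial $z^\lambda$ of $P$ has $\lambda\le\rho$. For adjacent $i,j$ the part of $P$ with $\lambda_i=\rho_i$, $\lambda_j=\rho_j$ is the determinant of $\bigoplus_{r,s}K_{ij}^{rs}$. It is invertible and contains only one monomial. This gives the vertices.

The part of $P$ with $\lambda_i=\rho_i$ is, up to a monomial, the product of the determinants of $K_i^r$, $0\le r<N_i$. Here $K_i^r$ is regarded as a matrix of Laurent polynomials in one variable, a generator of $\{\lambda\in\Lambda:\lambda_i=0\}$. Over a residue field of $R$ this matrix is injective with one-dimensional cokernel. It is therefore square, and the extreme exponents of its determinant differ by one. So the side has length $N_i$.
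\end{proof}

The \emph{spectral curve} $\calC$ is the zero scheme of $P$ in the toric surface of $\Delta$ over $R$. By Lemma~\ref{lem:polygon} it avoids the fixed points of the torus, so it is covered by the smooth charts $U_i=\Spec R[z^\lambda:\lambda_i\le0]$. The monomial $z^\lambda$ has a pole of order $\lambda_i/N_i$ along the boundary divisor $D_i\subset U_i$. The ring $\calO=R[\Lambda]/(P)$ acts on $V$, and the coordinate ring $\calO_i$ of $\calC\cap U_i$ preserves every $V_i^r$. Put
\[
\Gamma=\{\ell\in\ZZ^k:|\ell|=0,\ N_i\mid\ell_i\text{ for all }i\},\qquad
\calL_\ell=\calO_\calC\Bigl(\sum_i\frac{\ell_i}{N_i}D_i\Bigr)\quad(\ell\in\Gamma).
\]

In the rest of the paper a finite local ring $R$ comes with the following notation. Its maximal ideal $\mm$ satisfies $\mm^\nu=0$, its residue field is $\KK=\FF_q$ of characteristic $p$, and $E$ is the exponent of the group $R^*$. For $R=\FF_q$ we have $\nu=1$ and $E=q-1$.

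\begin{Prop}\label{prop:trivial}
If $R$ is a finite local ring and $\calL_\ell$ is trivial, then $2E\ell$ is a period of $\sigma$.
\end{Prop}
\begin{proof}
A nowhere vanishing section of $\calL_\ell$ is a unit $f\in\calO$ which, for each $i$, equals a unit of $\calO_i$ times some $z^\mu$ with $\mu_i=\ell_i$. Thus $fV_i^r=V_i^{r+\ell_i}$, and $\varphi_i^{r+\ell_i}f=\gamma_i(r)\varphi_i^r$ with units $\gamma_i(r)$. Since $f$ commutes with $\Lambda$, condition (B) gives $\gamma_i(r+N_i)=\gamma_i(r)$.

The map $f$ takes $L(M)$ onto $L(M+\ell)$, and it pulls the list $\Xi(n+\ell)$ back to the list $\Xi(n)$ rescaled by the $\gamma_i(r)$. By Proposition~\ref{prop:sigma}(a),
\[
\sigma(n+\ell)=\chi(n)\sigma(n),\qquad\chi(n)=\kappa\prod_iG_i(n_i),
\]
where $\kappa$ and $G_i(r)$ are units, and $G_i(r-1)=\pm\gamma_i(r)G_i(r)$ with a sign independent of $r$. The constant $\kappa$ does not depend on $M$, because $\sigma(v)=1$. As $N_i$ divides $\ell_i$, the ratio $\theta=\chi(n+\ell)/\chi(n)$ is constant. Therefore
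\[
\sigma(n+j\ell)=\chi(n)^j\,\theta^{j(j-1)/2}\,\sigma(n),
\]
and we take $j=2E$.
\end{proof}

Let $\bar P$ and $\bar\calC$ be the reductions modulo $\mm$, and let $g$ be the number of interior lattice points of $\Delta$. The vanishing theorems for an ample toric divisor and its negative \cite[Section 9.2]{CLS}, which hold over any field, give $H^0(\calO_{\bar\calC})=\KK$ and $\dim H^1(\calO_{\bar\calC})=g$. By \cite[Sections 8.4, 9.2]{BLR}, $\Pic^0\bar\calC$ is a smooth connected commutative group of dimension $g$, consisting of the classes of degree zero on every geometric irreducible component. Such a group is built from an abelian variety, a torus and a unipotent group, so the Weil bound gives
\begin{equation}\label{eq:J}
J:=\#(\Pic^0\bar\calC)(\KK)\le(1+\sqrt q)^{2g}.
\end{equation}

An irreducible factor $Q$ of $\bar P$ defines an integral curve $\calC_Q\subset\bar\calC$, and every component arises in this way. The Newton polygon of $Q$ is a Minkowski summand of $\Delta$. Write the lattice length of its $i$-th side, which is the intersection number of $\calC_Q$ and $D_i$, as $w_iN_i$, where $0\le w_i\le1$. Put $w_Q(n)=\sum_iw_in_i$. Then $\calL_\ell$ has degree $w_Q(\ell)$ on $\calC_Q$. In particular $w_Q$ vanishes on $\Lambda$. Counting the factors with multiplicities we also have
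\begin{equation}\label{eq:sumw}
\sum_Qw_Q(n)=|n|.
\end{equation}

\begin{Prop}\label{prop:alt}
Let $R$ be a finite local ring.\\
(a) If $\ell\in\Gamma$ and $w_Q(\ell)=0$ for all $Q$, then $2Ep^{\nu-1}J\ell$ is a period of $\sigma$.\\
(b) For every $Q$ the spaces $L(n)$ of $V/\mm V$ satisfy $\dim L(n)\ge w_Q(n)-\mathrm{const}$ for all $n\in\ZZ^k$.
\end{Prop}
\begin{proof}
(a) The geometric components of $\calC_Q$ are conjugate, so $\calL_\ell$ has degree zero on each of them. Hence $\calL_{J\ell}$ is trivial modulo $\mm$. The kernel of the reduction of line bundles from $R/\mm^{j+1}$ to $R/\mm^j$ is a quotient of $H^1(\calC,\mm^j\calO_\calC/\mm^{j+1}\calO_\calC)$, which is killed by $p$. So $\calL_{p^{\nu-1}J\ell}$ is trivial, and Proposition~\ref{prop:trivial} applies.

(b) We work over $\KK$. The support of $V$ is the zero set of $\bar P$, so $(Q)$ is a minimal prime of the support. Hence some $u\in V$ has annihilator exactly $(Q)$. Choose $m$ with $u\in L(m)$. If $f$ is a section on $\calC_Q$ of the divisor $\sum_i\lfloor(n_i-m_i)/N_i\rfloor D_i$, then $fu\in L(n)$, and the map $f\mapsto fu$ is injective. The degree of this divisor differs from $w_Q(n)$ by a bounded amount. The Riemann--Roch inequality on $\calC_Q$ finishes the proof.
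\end{proof}

\section{The periodic Cauchy problem for the Hirota equation}\label{sec:Hirota}
After a permutation of coordinates, any integer linear form on $A_3$ can be written as
\[
t(n)=an_1-bn_3-(b+c)n_4,\qquad a,b,c\ge0 .
\]
We call $t$ the time and use the same formula on $\ZZ^4$. We assume $b>0$, which says that equation \eqref{eq:H} has a unique latest and a unique earliest term. These are $\tau_{12}$ and $\tau_{34}$, and their times differ by $N=a+2b+c$.

Let $\Lambda$ be any sublattice of rank two in $A_3\cap\ker t$. In the coordinates $(\lambda_1,\lambda_3)$ the forms $\lambda_1,\lambda_3,\lambda_2,\lambda_4$ point in the directions $(1,0)$, $(0,1)$, $(-a-b-c,-c)$, $(a,-b)$. So the cyclic order of Section~\ref{sec:curve} is $1,3,2,4$.

\begin{Def}\label{def:Cauchy}
\emph{Cauchy data} over $R$ consist of units $\alpha,\beta$ and a $\Lambda$-periodic function $S\to R^*$ on the slab $S=\{n\in A_3:0\le t(n)<N\}$.
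\end{Def}

Let $\calR$ be the ring of Laurent polynomials over $\ZZ$ in $\alpha$, $\beta$ and one variable for each point of $S/\Lambda$, and let $\calF$ be its field of fractions. The recurrence is free of subtractions, so it has a unique solution over $\calF$ with these initial values, and this solution vanishes nowhere. Its values lie in $\calR$. This is the Laurent phenomenon \cite{FZ,Speyer}, and it also follows from Theorem~\ref{th:det} below.

\emph{The solution} with given Cauchy data is the image of this universal solution under the homomorphism $\calR\to R$. It agrees with direct iteration as long as one divides by units. Modulo a prime power, it is the reduction of the solution with any integer lift of the data.

We will need two elementary facts about strips in a lattice with a linear form $t$.

\begin{Lem}\label{lem:strips}
(a) Let $\delta_\pm$ be a basis of a plane lattice, with $t(\delta_\pm)=\pm d_\pm$, $d_\pm\ge0$, $d_++d_->0$. The points of a translate of the lattice with $t_0\le t<t_0+d_++d_-$ form a single path. It steps by $\delta_+$ when $t<t_0+d_-$, and by $\delta_-$ otherwise.\\
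(b) Let $|t|$ take the values $d_1,d_2,d_3$ on a basis of a lattice, with $d_i+d_j\le N$ for $i\ne j$. Then the slab $0\le t<N$ is connected by steps along the basis vectors.
\end{Lem}
\begin{proof}
(a) Among the points $x+j_+\delta_++j_-\delta_-$ with a given sum $j_++j_-$ exactly one lies in the strip, and each step raises this sum by one.

(b) Write the difference of two points as a shortest sum of steps. As long as the remaining steps include a rising and a falling one, one of these two keeps us in the slab. Afterwards the time is monotone.
\end{proof}

Put $\varepsilon_{13}=\alpha$, $\varepsilon_{14}=-\beta$, and $\varepsilon_{ij}=1$ for the other pairs $i<j$. With $G(n)=\prod_{i<j}\varepsilon_{ij}^{n_in_j}$, the function $\tau$ solves \eqref{eq:H} if and only if $G\tau$ solves \eqref{eq:Pl}.

We now restrict the standard linear problem of the Hirota equation to the slab. The generators are symbols $\psi(n)$ of degree $n$, where $|n|=1$ and $0\le t(n)<N$, and $z^\lambda\psi(n)=\psi(n+\lambda)$. For $|y|=2$ and $i<j<l$, the relation of type $ijl$ and degree $y$ is
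\begin{equation}\label{eq:lin}
\varepsilon_{jl}\,\tau(m+e_i)\,\psi(y-e_i)-\varepsilon_{il}\,\tau(m+e_j)\,\psi(y-e_j)+\varepsilon_{ij}\,\tau(m+e_l)\,\psi(y-e_l),
\end{equation}
where $m=y-e_i-e_j-e_l$. We include the relations listed in the following table, which shows the ranges of time of their terms. Note that $t(y)=t(y-e_2)$.
\[
\begin{array}{c|cccc}
\text{type}&y-e_1&y-e_2&y-e_3&y-e_4\\\hline
123&[0,b+c)&[a,a+b+c)&[a+b,N)&-\\
124&[0,b)&[a,a+b)&-&[a+b+c,N)\\
234&-&[0,a)&[b,a+b)&[b+c,a+b+c)
\end{array}
\]
In these ranges the points $m+e_i$, $m+e_j$, $m+e_l$ lie in $S$. So all coefficients are units, and $K$ and $P$ are written explicitly in terms of the Cauchy data.

\begin{Prop}\label{prop:adm}
This linear problem is admissible, with $v=e_2-e_4$ and
\begin{equation}\label{eq:phi}
\varphi_h^{n_h}(\psi(n))=s_h(n)\,\frac{G(n-e_h)}{G(n)}\,\tau(n-e_h).
\end{equation}
\end{Prop}
\begin{proof}
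It is enough to work over $\calR$. Passing from $K$ to the blocks $K_h^r$ deletes the column $y-e_h$ of the table.

(A) The adjacent pairs are $\{2,3\}$, $\{2,4\}$, $\{1,3\}$, $\{1,4\}$. For the first two, order the generators by increasing time. For the last two, take first $[a,N)$ by increasing time and then $[0,a)$ by decreasing time. Assign to each relation its last surviving term. For the types $123$, $124$, $234$ these terms lie in the columns
\[
(1,4,4),\qquad(3,1,3),\qquad(2,4,2),\qquad(3,2,2)
\]
in the four cases respectively. In each case the three intervals of time partition $[0,N)$. So relations and generators correspond bijectively, and the blocks are triangular with units on the diagonal.

(B) We first check that \eqref{eq:phi}, with values in $\calF$, annihilates the image of $K_h^r$. In terms of $\tilde\tau=G\tau$ and $\tilde\psi=G\psi$, expression \eqref{eq:lin} is a unit times the same expression with all $\varepsilon$ equal to one. For $i\ne h$ the functional sends $\tilde\psi(y-e_i)$ to $\mp s_h(y)\tilde\tau(y-e_i-e_h)$, with the minus sign when $i<h$. If $h$ occurs in the type, the two surviving terms cancel. Otherwise the three terms form equation \eqref{eq:Pl} for $\tilde\tau$.

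Next we show that $\coker K_h^r$ is cyclic. The relations of the type in the second column below express the generators outside the indicated strip through those inside.
\[
\begin{array}{c|cccc}
h&\text{type}&\text{strip}&\delta_+&\delta_-\\\hline
1&234&[a,N)&e_2-e_3&e_4-e_2\\
2&124&[b,N)&e_1-e_3&e_4-e_3\\
3&124&[0,a+b+c)&e_2-e_4&e_2-e_1\\
4&123&[0,a+b)&e_2-e_3&e_2-e_1
\end{array}
\]
The other relations have two terms, and they make the generators at consecutive points of the path of Lemma~\ref{lem:strips}(a) unit multiples of each other. For $h=2$, the step $\delta_-$ from a point of time at least $a+b+c$ uses the relations $124$ and $123$ of the same degree together. Thus any $\psi(n)$ in the strip generates the cokernel. For such $n$ we have $n-e_h\in S$, so \eqref{eq:phi} sends $\psi(n)$ to a unit, and it is an isomorphism onto $\calR$. The factor in front of $\tau$ in \eqref{eq:phi} is a character of $n$, which gives $\zeta_h$.

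(C) We apply Lemma~\ref{lem:test} at $v$, where $t(v)=b+c$. The vector $x=\deg u-v$ has $|x|=1$ for a generator and $|x|=2$ for a relation. So $I(u)$ is neither empty nor the whole cycle, and we only have to exclude $\{1,2\}$ and $\{3,4\}$. In the first case $t(x)\ge a+(2-|x|)b$, so a generator would have time at least $N$, and a relation at least $a+b+c$. In the second case $t(x)\le-2b-c$, so the time would be negative. Neither occurs.
\end{proof}

\begin{Th}\label{th:det}
For any ring and any Cauchy data the solution is
\[
\tau(n)=G(v)\tau(v)\,\frac{\sigma(n)}{G(n)},
\]
where $\sigma$ is the $\tau$-function of the cokernel of \eqref{eq:lin}. Over a field, $\tau(n)=0$ if and only if $L(n)\ne0$.
\end{Th}
\begin{proof}
By Proposition~\ref{prop:sigma}(a) we may work over $\calR$, and hence over $\calF$. A generator $\psi(n)$ is a non-zero element of $L(n)$, so $\Psi(n)$ is a multiple of it. Comparing \eqref{eq:Cramer} with \eqref{eq:phi} we see that $\sigma/(G\tau)$ takes the same value at the four points $n-e_h$.

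The point $n-e_2$ runs over all of $S$. By Lemma~\ref{lem:strips}(b), applied to the basis $e_2-e_h$, $h=1,3,4$, the ratio is constant on $S$. The constant is fixed by $\sigma(v)=1$. Both $\sigma$ and $G\tau$ solve \eqref{eq:Pl}, and $G\tau$ vanishes nowhere, so they are proportional everywhere. The last claim is Proposition~\ref{prop:sigma}(d).
\end{proof}

\begin{Th}\label{th:main}
Let $\tau$ be the solution of the Hirota equation with arbitrary Cauchy data over a finite local ring.\\
1. If the Newton polygon of every irreducible factor of $\bar P$ is homothetic to $\Delta$, then every vector of the lattice
\[
2E\,p^{\nu-1}JN_*\cdot A_3
\]
is a period of $\tau$. Here $J\le(1+\sqrt q)^{2g}$ is the number \eqref{eq:J}.\\
2. Otherwise $\tau(n)=0$ whenever $|t(n)|$ is large enough.
\end{Th}
\begin{proof}
The form $w_Q$ vanishes on $\Lambda$, so on $A_3$ it equals $b_Qt$ for a rational number $b_Q$. We have $b_Q=0$ exactly when all $w_i$ are equal, that is, when the polygon of $Q$ is homothetic to $\Delta$.

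If all $b_Q$ vanish, Proposition~\ref{prop:alt}(a) applies to every $\ell\in N_*A_3\subset\Gamma$. The resulting periods of $\sigma$ lie in $E\ZZ^4$, so they are periods of $G$ as well.

If some $b_Q\ne0$, then by \eqref{eq:sumw} both signs occur among the $b_Q$. By Proposition~\ref{prop:alt}(b) the dimension of $L(n)$ over $\KK$ is at least $\nu$ for large $|t(n)|$. Then $\sigma(n)\in\mm^\nu=0$ by Proposition~\ref{prop:sigma}(d).
\end{proof}

\begin{Rem}
The two kinds of behaviour exclude each other, because $\tau$ is invertible on $S$. Which of them occurs depends only on the data modulo $\mm$. An arbitrary finite ring is a product of local ones, and the Theorem applies to each factor.
\end{Rem}

For nonsingular curves the line bundles $\calL_\ell$ determine the periods in $\Gamma$ up to the factor $2(q-1)$.

\begin{Prop}\label{prop:sharp}
Let $R=\FF_q$, let $\calC$ be nonsingular, and let $\ell\in\Gamma$. Denote by $o$ the order of $\calL_\ell$, and by $\Pi$ the least positive integer for which $\Pi\ell$ is a period of $\tau$. Then $o$ divides $\Pi$, and $\Pi$ divides $2(q-1)o$.
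\end{Prop}
\begin{proof}
The curve is connected, hence integral. The second divisibility follows from Proposition~\ref{prop:trivial}. For the first we show that $\calL_\ell$ is trivial whenever $\ell\in\Gamma$ is a period. In that case $L(x+\ell)=0$ for all $x\in S$, by Theorem~\ref{th:det}.

For a generator $\psi(n)$ put $\psi'(n)=G(v)\tau(v)\Psi(n+\ell)/G(n+\ell)$. This element of $L(n+\ell)$ has the leading coefficients given by \eqref{eq:phi} at $n+\ell$. Substitute $\psi'$ for $\psi$ in \eqref{eq:lin}. The result lies in $L(y+\ell)$, and its leading coefficients vanish by the calculation in part (B) above. So it lies in $L(y-e_j-e_l+\ell)=0$. In the same way $z^\lambda\psi'(n)-\psi'(n+\lambda)$ lies in $L(n+\lambda-e_2+\ell)=0$. Thus $\psi\mapsto\psi'$ defines a non-zero endomorphism $f$ of the $\calO$-module $V$, and $fV_i^r\subset V_i^{r+\ell_i}$.

The matrix $K$ has corank one at each point of the affine curve, since otherwise the gradient of $P$ would vanish there. Hence $V$ is an invertible $\calO$-module and $f\in\calO$. If $\mu\in\Lambda$ has $\mu_i=\ell_i$, then $z^{-\mu}f$ preserves the finitely generated non-zero $\calO_i$-module $V_i^0$. It is therefore integral over the normal ring $\calO_i$, and belongs to it. So $f$ is a non-zero section of $\calL_\ell$. This bundle has degree zero, and must be trivial.
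\end{proof}

\begin{Rem}
If $\calC$ is nonsingular and all $N_i=1$, then $V$ is the space of sections of a line bundle with poles at four rational points, as in \cite{DBK}. When $N_i>1$, the single point is replaced by $N_i$ points, possibly coinciding, which are used in turn.
\end{Rem}

\section{The Miwa equation}\label{sec:Miwa}
This Section is motivated by the fact that the square of a BKP $\tau$-function is a KP $\tau$-function \cite{DJKM}. The complex spectral theory of the corresponding networks is developed in \cite{George}. On $\ZZ^3$ consider the equation
\begin{equation}\label{eq:M}
\tau\,\tau_{123}=\alpha_1\tau_1\tau_{23}+\alpha_2\tau_2\tau_{13}+\alpha_3\tau_3\tau_{12},
\end{equation}
where subscripts of $\tau$ denote unit shifts and the $\alpha_i$ are units. Let
\[
t(n)=c_1n_1+c_2n_2+c_3n_3,\qquad0<c_1\le c_2\le c_3,\qquad N=c_1+c_2+c_3,
\]
with integers $c_i$, and let $\Lambda\subset\ker t$ have rank two. The slab $S$, the Cauchy data, the rings $\calR\subset\calF$ and the solution are defined as before. The Laurent property of \eqref{eq:M} is proved in \cite{FZ}.

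We use six indices $1,2,3,\bar1,\bar2,\bar3$, with basis vectors $\se_i,\se_\bi$ of $\ZZ^6$. We embed $\ZZ^3$, and with it $\Lambda$, by $n\mapsto\hat n=(n,-n)$. The cyclic order is $1,\bar2,3,\bar1,2,\bar3$, so $i$ is adjacent to $\bar\jmath$ whenever $i\ne j$.

Put $A=\alpha_1\alpha_2\alpha_3$. The generators are $\psi(n)$, $n\in S$, of degree $\hat n$. Let $(i,j,l)$ be a cyclic permutation of $(1,2,3)$. To the elementary square with directions $i,j$ and earliest vertex $m$ we attach the relation
\begin{equation}\label{eq:Moutard}
\tau\,\psi_{ij}+A\,\tau_{ij}\,\psi+\alpha_i\alpha_j(\tau_i\psi_j-\tau_j\psi_i),
\end{equation}
of degree $(m+e_i+e_j,-m)$. This is a form of the discrete Moutard equation \cite{NS}. We include the squares contained in $S$, that is, those with $0\le t(m)<c_l$.

\begin{Prop}\label{prop:admM}
This linear problem is admissible, with $v=\hat e_3-\se_3$ and
\begin{equation}\label{eq:phiM}
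\begin{aligned}
\varphi_i(\psi(n))&=\chi_i(n)\,\tau(n-e_i),&\chi_i(n)&=(\alpha_i\alpha_j)^{n_j}(-\alpha_i\alpha_l)^{n_l},\\
\varphi_\bi(\psi(n))&=\chi_\bi(n)\,\tau(n+e_i),&\chi_\bi(n)&=(-\alpha_l)^{n_j}\alpha_j^{n_l},
\end{aligned}
\end{equation}
where $(i,j,l)$ is cyclic and the levels of the functionals are those of $\hat n$.
\end{Prop}
\begin{proof}
(A) Take the adjacent pair $i,\bar\jmath$, and let $l$ be the third direction. A square $ij$ retains only $\psi_i$. A square $il$ retains $\psi_i$ and $\psi_{il}$, and a square $jl$ retains $\psi$ and $\psi_l$. Order the generators by taking $[c_i,N)$ by increasing time and then $[0,c_i)$ by decreasing time. The last terms are $\psi_i$, $\psi_{il}$ and $\psi$. Their times fill $[c_i,c_i+c_l)$, $[c_i+c_l,N)$ and $[0,c_i)$, so the blocks are triangular with units on the diagonal.

(B) Substitute \eqref{eq:phiM} into the leading part of \eqref{eq:Moutard}. For the squares $ij$ and $li$ the two surviving terms cancel. For the squares $jl$ one obtains a multiple of \eqref{eq:M}. The squares $jl$ express all generators through those in the strip $[c_i,N)$ for the index $i$, and through those in $[0,N-c_i)$ for the index $\bi$. The other squares connect the strip, by Lemma~\ref{lem:strips}(a) with $\delta_+=e_j$, $\delta_-=-e_l$. On the strip the values \eqref{eq:phiM} are units, and we conclude as in Proposition~\ref{prop:adm}.

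(C) We apply Lemma~\ref{lem:test} at $\hat e_3$. Let $x$ be the position of a generator, or the centre of a square, minus $e_3$. Then $I(u)$ consists of the $i$ with $x_i>0$ and the $\bi$ with $x_i<0$. It is empty only for $\psi(e_3)$. Otherwise it is a proper arc, unless $x$ has at least two non-zero coordinates and they all have the same sign.

If the sign is positive, a generator would have time at least $N$, and a square would have $t(m)\ge c_3$. If the sign is negative and $x_3<0$, the time of the generator, or $t(m)$, would be negative. So only $I(u)=\{\bar1,\bar2\}$ occurs. It occurs for the generators $\psi(m)$ with $m_1,m_2<0$, $m_3=1$, $t(m)\ge0$, and for the squares $12$ based at the same points $m$. The block between them is triangular with respect to time, with units on the diagonal.

Thus $V$ maps onto the sum of the quotients at $\hat e_3$, with kernel generated by $\psi(e_3)$. Since $\varphi_3(\psi(e_3))$ is a unit, the map at $v$ is bijective.
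\end{proof}

\begin{Lem}\label{lem:square}
Over $\calF$ the elements $\psi(n)$ extend to all $n\in\ZZ^3$, so that $\psi(n)\in L(\hat n)$, formulas \eqref{eq:phiM} hold, and \eqref{eq:Moutard} vanishes on the squares used in the extension. There are units $\eta(n)$ of $\calR$ such that
\begin{gather}
\Psi(\hat n)=\eta(n)\,\tau(n)\,\psi(n),\label{eq:PsiM}\\
\sigma(\hat n-\se_i)=s_i(\hat n)\,\chi_i(n)\,\eta(n)\,\tau(n)\,\tau(n-e_i).\label{eq:edge}
\end{gather}
Each ratio $\eta(n)/\eta(n-e_i)$ is a constant times a character of $n$.
\end{Lem}
\begin{proof}
Suppose that \eqref{eq:Moutard} vanishes on the three lower faces of a cube. Eliminate $\psi_{12}$ and $\psi_{13}$ from the relation on the upper face $23$, and use \eqref{eq:M}. That relation becomes
\[
\tau\,\psi_{123}+A(\alpha_1\tau_{23}\psi_1+\alpha_2\tau_{13}\psi_2+\alpha_3\tau_{12}\psi_3)=0 .
\]
This is symmetric in the indices, so the three upper faces define the same $\psi_{123}$. We can therefore extend $\psi$ forward by induction on time. The upper face $jl$ lies in a plane $n_i=\mathrm{const}$, and both expressions \eqref{eq:phiM} satisfy its relation. Hence the new element lies in $V_i^{n_i}\cap V_\bi^{-n_i}$ and obeys \eqref{eq:phiM}, for each $i$. The backward extension follows from the symmetry $\tau(n)\mapsto\tau(-n)$, $\psi(n)\mapsto(-A)^{|n|}\psi(-n)$ of \eqref{eq:Moutard}.

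Since $\iota(\hat n)=1$ and $\psi(n)\ne0$, Proposition~\ref{prop:sigma}(c) gives \eqref{eq:PsiM} with some $\eta(n)\in\calF$. Applying $\varphi_i$ we get \eqref{eq:edge}, and applying $\varphi_\bi$ we get
\[
\sigma(\hat n-\se_\bi)=s_\bi(\hat n)\,\chi_\bi(n)\,\eta(n)\,\tau(n)\,\tau(n+e_i).
\]
The left hand side of this formula at $n-e_i$ equals that of \eqref{eq:edge} at $n$. So $\eta(n)$ is $\eta(n-e_i)$ multiplied by a constant unit and a character with unit values. Finally, $\sigma(v)=1$ shows that $\eta(e_3)$ is a unit.
\end{proof}

\begin{Th}\label{th:Miwa}
Let $\tau$ be the solution of the Miwa equation with arbitrary Cauchy data over a finite local ring.\\
1. If the Newton polygon of every irreducible factor of $\bar P$ is centrally symmetric, then every vector of $2E^2p^{\nu-1}JN_*\cdot\ZZ^3$ is a period of $\tau$.\\
2. Otherwise $\tau(n)=0$ whenever $|t(n)|$ is large enough.
\end{Th}
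\begin{proof}
We have $w_Q(\hat n)=\sum_i(w_i-w_\bi)n_i=b_Qt(n)$. Here $b_Q=0$ exactly when the polygon of $Q$ is centrally symmetric.

1. Let $\ell\in2Ep^{\nu-1}JN_*\ZZ^3$. By Proposition~\ref{prop:alt}(a), $\hat\ell$ is a period of $\sigma$. Over $R$ the function $\eta$ has the periods $2Ee_i$, because a product of $2E$ consecutive ratios $\eta(n)/\eta(n-e_i)$ is an $E$-th power. By \eqref{eq:edge}, all products $\tau(n)\tau(n-e_i)$ have period $\ell$. Lemma~\ref{lem:strips}(b) now gives a unit $u$ such that
\begin{equation}\label{eq:gauge}
\tau(n+\ell)=u^{(-1)^{|n|}}\tau(n)
\end{equation}
for $n\in S$. In particular $\tau$ is invertible on $S+\ell$.

In the universal solution, $\tau(n+\ell)$ is the same Laurent polynomial in the values on $S+\ell$ as $\tau(n)$ is in the values on $S$. This identity can now be specialized to $R$. Moreover, the rescaling in \eqref{eq:gauge} is a symmetry of \eqref{eq:M}. Hence \eqref{eq:gauge} holds for all $n$. As $|\ell|$ is even, $E\ell$ is a period.

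2. By \eqref{eq:sumw} and Proposition~\ref{prop:alt}(b), the dimension $d(n)$ of $L(\hat n)$ over $\KK$ tends to infinity with $|t(n)|$. Fix $n$. Assign to $\psi(m)$ the value $(-A)^{\lfloor|m|/2\rfloor}\tau(m)$ if $|m|\equiv|n|\pmod2$, and zero otherwise. These values satisfy \eqref{eq:Moutard} on every square. So they define a functional $\omega:V\to\calR$, and they remain its values on the extended $\psi$. By \eqref{eq:PsiM}, $\tau(n)^2$ is a unit times $\det(\omega,\Xi(\hat n))$.

Let $\mathfrak M$ be the kernel of $\calR\to\KK$. The last matrix has corank at least $d(n)-1$ modulo $\mathfrak M$, so its determinant has order at least $d(n)-1$ in the local ring $\calR_{\mathfrak M}$. This ring is regular, so the order is additive on products. Hence $\tau(n)$ has order at least $(d(n)-1)/2$, and it vanishes in $R$ as soon as $d(n)>2\nu$.
\end{proof}

\section{Gale--Robinson sequences}\label{sec:GR}
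Take $\Lambda=\ker t$ and $\tau(n)=x_{t(n)}$. With $a=N-r-s$, $b=r$, $c=s-r$, the Hirota equation becomes
\begin{equation}\label{eq:GR3}
x_{j+N}x_j=\alpha\,x_{j+r}x_{j+N-r}+\beta\,x_{j+s}x_{j+N-s},\qquad1\le r\le s\le N/2,
\end{equation}
and the Miwa equation becomes
\begin{equation}\label{eq:GR4}
x_{j+N}x_j=\sum_{i=1}^3\alpha_i\,x_{j+c_i}x_{j+N-c_i}.
\end{equation}
We assume $\gcd(r,s,N)=1$, respectively $\gcd(c_1,c_2,c_3)=1$, so that $t$ maps onto $\ZZ$. Otherwise the sequence splits into interlaced sequences of this kind.

The number $N_i$ is now the greatest common divisor of the times of the lattice vectors with $n_i=0$. These divisors are pairwise coprime (apart from $N_\bi=N_i$), and so
\begin{align*}
N_*&=\gcd(r,s)\gcd(r,N-s)\gcd(N-r,s)\gcd(N-r,N-s)&&\text{for \eqref{eq:GR3}},\\
N_*&=\gcd(c_1,c_2)\gcd(c_1,c_3)\gcd(c_2,c_3)&&\text{for \eqref{eq:GR4}}.
\end{align*}
The sides of $\Delta$ are the coordinate forms on $\Lambda$ turned by a right angle. Up to sign, the determinant of two such forms is the complementary minor of the equations defining $\Lambda$. Thus $\Delta$ has area $\frac12\bigl((a+b)+(b+c)\bigr)=N/2$ in the first case and $c_1+c_2+c_3=N$ in the second. Pick's formula gives $g\le N/2-1$ and $g\le N-2$ respectively.

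\begin{Cor}\label{cor:GR}
Let the coefficients and the values $x_0,\dots,x_{N-1}$ of a Gale--Robinson sequence be integers not divisible by a prime $p$. Modulo $p^\nu$ the sequence is either purely periodic or zero for all large $|j|$, and which of these holds does not depend on $\nu$. In the first case the period divides
\[
2(p-1)\,p^{2\nu-2}JN_*\ \text{ for \eqref{eq:GR3}},\qquad2(p-1)^2p^{3\nu-3}JN_*\ \text{ for \eqref{eq:GR4}},
\]
where $J\le(1+\sqrt p)^{2g}$. The second case never occurs if
\begin{equation}\label{eq:crit}
N_*<N-r\ \text{ for \eqref{eq:GR3}},\qquad N_*<c_3\ \text{ for \eqref{eq:GR4}}.
\end{equation}
\end{Cor}
\begin{proof}
Apply Theorems~\ref{th:main} and~\ref{th:Miwa} to $R=\ZZ/p^\nu$, where $E$ divides $(p-1)p^{\nu-1}$. It remains to prove the last claim. All numbers $w_iN_i$ are integers and $t$ takes the value $1$, so $b_QN_*\in\ZZ$. On the other hand $|b_Q|(N-r)=|w_1-w_4|\le1$, respectively $|b_Q|c_3=|w_3-w_{\bar3}|\le1$. Under \eqref{eq:crit} this forces $b_Q=0$.
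\end{proof}

In particular, every Gale--Robinson sequence whose coefficients and initial values equal one is eventually periodic modulo every integer. It is purely periodic when \eqref{eq:crit} holds. This condition is satisfied by Somos-4, Somos-5, Somos-6 and Somos-7, for which it reads $1<3$, $2<4$, $1<3$ and $2<4$. It is also satisfied by all recurrences \eqref{eq:GR4} with pairwise coprime $c_i$ and $c_3>1$.

\begin{Ex}
For $a=c=0$, $b=1$ the recurrence is $x_{j+2}x_j=(\alpha+\beta)x_{j+1}^2$. There are two orbits of generators. With $X=z^{e_2-e_1}$ and $Y=z^{e_3-e_4}$, relations \eqref{eq:lin} read
\[
x_1(X-\alpha)\psi_0+x_0\psi_1,\qquad x_1(X+\beta)\psi_0+x_0Y\psi_1 .
\]
So $P=x_0x_1(XY-\alpha Y-X-\beta)$, and $\Delta$ is a square. Over a field, $P$ is reducible exactly when $\alpha+\beta=0$. It is then proportional to $(X-\alpha)(Y-1)$, and the polygons of the factors are segments. This agrees with the explicit solution $x_j=x_0(x_1/x_0)^j(\alpha+\beta)^{j(j-1)/2}$.
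\end{Ex}

\begin{Ex}
The strict inequality in \eqref{eq:crit} cannot be relaxed. For
\[
x_{j+7}x_j=x_{j+6}x_{j+1}+x_{j+4}x_{j+3}
\]
we have $N_*=6=N-r$. Seven initial ones are followed by $2,3,4,6,12,24,72,\dots$. The ratios $y_j=x_{j+6}x_{j+1}/(x_{j+4}x_{j+3})$ satisfy $y_{j-1}y_{j+1}=1+y_j$, and they repeat the cycle $1,2,3,2,1$.

The $p$-adic valuations of the $x_j$ therefore obey a linear recurrence with characteristic polynomial $(T^2-1)(T^3-1)$, whose right hand side is the valuation of $y_j$. For $p=2,3$ the right hand side has period five and positive mean, so the valuations grow quadratically and the sequence dies out modulo $p^\nu$. For $p\ge5$ all terms are units, and the sequence is purely periodic.
\end{Ex}

\section{Conclusion and remarks}
We have shown that the algebro-geometric method reaches every solution of the Hirota equation with invertible doubly periodic data on a slab, once singular, reducible and non-reduced curves are allowed. Time acts by twisting with a line bundle on the spectral curve. If this bundle has degree zero on every component, it has finite order and the solution returns to its initial state, whatever zeros it meets on the way. If not, the spaces of wave functions grow and the solution vanishes.

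Several questions remain. We have not treated Cauchy data which already contain non-invertible values, and we have not proved the finite rank conjectures of \cite{Ustinov,Beluhov}. The powers of $p$ in Corollary~\ref{cor:GR} are not claimed to be optimal. For the Miwa equation we expect that the Picard group in the period can be replaced by a Prym variety, as the solution of Somos-6 in \cite{FH} suggests.

\end{document}
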